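\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cyl}{\mathcal{C}}
\newcommand{\Popp}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Volume sampling beyond Carnot groups]{Geodesic random walks via volume sampling on contact, fat and corank one manifolds}
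\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agrachev, Boscain, Neel and Rizzi associated two random walks with a volume on a sub-Riemannian manifold, one along all normal geodesics and one along the minimizing ones. They proved convergence to a diffusion on contact Carnot groups and left the general contact case open. We prove that both walks converge on every complete contact manifold, for every smooth volume and every sampling ratio, under the usual non-explosion proviso. More generally, the first walk converges on all fat structures, and the second on all equiregular structures of corank one. In corank one we compute the symbol of the limit and its dependence on the volume. Finally, we show that the first walk does not extend to all equiregular structures: on a compact quasi-contact six-manifold, its sampling measure can have infinite mass at every scale.
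\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Riemannian Brownian motion is the limit of a walk that repeatedly picks a unit vector uniformly at random and follows the corresponding geodesic for a length $\eps$. On a sub-Riemannian manifold the unit covectors at a point form a cylinder, and the word ``uniformly'' loses its meaning. Agrachev, Boscain, Neel and Rizzi \cite{ABNR} proposed to let a volume $\omega$ make the choice. A geodesic is weighted by the area that $\omega$ induces on the wave front of radius $c\eps$, where $c\in(0,1]$ is the sampling ratio. One may use all normal geodesics, or only those that minimize up to length $\eps$. We call the resulting processes the \emph{full walk} and the \emph{minimizing walk}. Their convergence is proved in \cite{ABNR} for contact Carnot groups, where the exponential map is explicit. The general contact case is listed as an open problem in \cite[Table 1]{ABNR}.

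In this paper we solve that problem for both walks, and examine how far beyond contact geometry the construction can go.

Three obstacles appear as soon as one leaves the groups. First, the mean displacement of a step no longer vanishes by symmetry, and it must be known to one order beyond the nilpotent approximation. For the full walk this requires estimates on the whole non-compact cylinder. Second, for the minimizing walk the domain of integration is bounded by the cut locus, whose first variation enters the drift. Third, the limit operator is not known to have smooth coefficients. For the minimizing walk we only obtain a Borel drift and pointwise convergence of the generators, which the standard limit theorems do not cover.

Other sub-Riemannian geodesic walks have been studied in \cite{GL,BNR,HNSSW}. They rely on an auxiliary choice, such as a complement of the distribution or a connection. The closest recent work is that of Baudoin, Junn\'e and Tewodrose \cite{BJT}. They show that in step two the rescaled mean value operators of metric balls converge, pointwise and in $L^p_{\mathrm{loc}}$. This is the solid-ball analogue of the minimizing walk with $c=1$, at the level of operators. The central role of first moments, and the use of reversibility to identify the limit, also appear there. Non-minimizing geodesics and ratios $c<1$ require information on the covectors, and not only on the balls.

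Our results are as follows. The full walk converges on every fat structure, of any corank (Theorem~\ref{t:fat}). The minimizing walk converges on every equiregular structure of corank one, where abnormal minimizers are allowed (Theorem~\ref{t:min}). Contact manifolds belong to both classes. If the tangent groups are standard Heisenberg groups, as on every contact three-manifold, the limit is completely explicit, and for $c=1/2$ it is a constant multiple of $\dive_\omega\circ\grad$ (Theorem~\ref{t:operator}).

One would like the full walk to converge on every equiregular manifold. This is false, already for a quasi-contact structure in dimension six, because the sampling measure cannot be normalized (Theorem~\ref{t:counter}). We do not settle the behavior of the minimizing walk in corank two or more.

Section~\ref{s:conv} states the convergence criterion that we use. The geometric results are stated in Section~\ref{s:walks} and summarized in Table~\ref{t:table}. All proofs are in Section~\ref{s:proofs}.

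\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|}\hline
Structure & Full walk & Minimizing walk\\ \hline
Contact, equal singular values & \multicolumn{2}{c|}{$\sigma(c)\Delta_\Popp+\kappa(c)\grad(h)$ (Thm.~\ref{t:operator})}\\ \hline
General contact & converges (Thm.~\ref{t:fat}) & converges (Thm.~\ref{t:min})\\ \hline
Fat, corank $\geq2$ & converges (Thm.~\ref{t:fat}) & not settled\\ \hline
Equiregular, corank one & may not exist (Thm.~\ref{t:counter}) & converges (Thm.~\ref{t:min})\\ \hline
\end{tabular}
\medskip
\caption{The ratio $c\in(0,1]$ and the volume $\omega=e^h\Popp$ are arbitrary, and $\Popp$ is the Popp volume. The constants $\sigma(c),\kappa(c)$ depend on the walk.}\label{t:table}
\end{table}

\section{Convergence of random walks}\label{s:conv}

Throughout, $(M,\D,\g)$ is a complete sub-Riemannian manifold of dimension $n$, rank $k$ and corank $m=n-k\geq1$. It has step two, that is $\D+[\D,\D]=TM$. We refer to \cite{ABB} for background. A volume is a smooth positive density, and $\Delta_\omega=\dive_\omega\circ\grad$. The word Lipschitz always refers to local coordinates.

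Let $\delta=\eps^2/(2k)$. A \emph{family of random walks} assigns to each $\eps>0$ and, measurably, to each $q\in M$ a random horizontal curve $\gamma:[0,1]\to M$ from $q$, of constant speed at most $\eps$. The walk concatenates such steps in a Markovian way, running each in time $\delta$. Its law on $C([0,\infty),M)$ is denoted $P_q^\eps$, and
\[
L^\eps\phi(q)=\delta^{-1}\,\E[\phi(\gamma(1))-\phi(q)].
\]
In a local orthonormal frame $X_1,\dots,X_k$, write $\dot\gamma=\eps\sum u_iX_i$ and $\xi(t)=\int_0^tu$. The first two moments of a step are
\begin{equation}\label{e:moments}
\beta_i(\eps,q)=2k\,\E[\xi_i(1)],\qquad a_{ij}(\eps,q)=2k\,\E\int_0^1\xi_i(t)u_j(t)\,dt .
\end{equation}

\begin{theorem}\label{t:criterion}
Suppose that every point has a neighborhood $U$, with an orthonormal frame, on which the following hold.
\begin{itemize}
\item[(a)] The moments extend to Lipschitz functions on $[0,\eps_0]\times U$, for some $\eps_0>0$. Moreover $\beta(0,q)=0$, and $a(q):=a(0,q)$ has positive definite symmetric part.
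\item[(b)] The limit $b(q)=\lim_{\eps\downarrow0}\beta(\eps,q)/\eps$ exists for every $q\in U$.
\item[(c)] Either this limit is uniform, or $a(q)$ is symmetric for every $q\in U$.
\end{itemize}
Then $L^\eps\phi\to L\phi$ pointwise and locally boundedly for all $\phi\in C^\infty(M)$, where
\begin{equation}\label{e:L}
L=\sum_{i,j}a_{ij}X_iX_j+\sum_ib_iX_i .
\end{equation}
The convergence is locally uniform under the first alternative in \textup{(c)}. The martingale problem for $L$ has a unique solution $P_q$ from each point, up to explosion. If $P_q$ does not explode, then $P^\eps_q\to P_q$ weakly.
\end{theorem}

When the last two assertions hold, we say that \emph{the walk converges to the diffusion generated by $L$}. Non-explosion is also assumed in the convergence scheme of \cite{ABNR}. It is automatic when $M$ is compact.

\section{Geodesic random walks with volume sampling}\label{s:walks}

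\subsection{The two walks}
Let $H=\frac12\sum\ip{\lambda}{X_i}^2$ be the Hamiltonian, $\gamma_\lambda(t)=\exp_q(t;\lambda)$ the normal geodesic with initial covector $\lambda\in T_q^*M$, and
\[
\cyl_q=\{\lambda\in T^*_qM: 2H(\lambda)=1\},\qquad \cyl_q^\eps=\{\lambda\in\cyl_q: d(q,\gamma_\lambda(\eps))=\eps\}.
\]
The \emph{sampling measure} of a volume $\omega$ is the density on $\cyl_q$ given by
\begin{equation}\label{e:sampling}
\mm_q^t=\bigl|\exp_q(t;\cdot)^*\iota_{\dot\gamma_\lambda(t)}\omega\bigr|=\frac1t\,\frac{|\exp_q(t;\cdot)^*\omega|}{|dH|}.
\end{equation}
In the last expression the pull-back is a density on $T^*_qM$. The equality follows from $\exp_q(t;s\lambda)=\exp_q(st;\lambda)$, since $dH$ equals $1$ on the radial field along $\cyl_q$.

\begin{definition}[\cite{ABNR}]
Let $c\in(0,1]$. A step of the \emph{full walk} follows $\gamma_\lambda$ for a length $\eps$, where $\lambda$ has law proportional to $\mm_q^{c\eps}$. For the \emph{minimizing walk}, the law of $\lambda$ is proportional to the restriction of $\mm_q^{c\eps}$ to $\cyl_q^\eps$.
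\end{definition}

These measures must be finite for the definition to make sense. Where they vanish, we let the walk rest. In the theorems below this does not happen on a given compact set once $\eps$ is small, so the convention has no effect on the limit.

\subsection{Convergence}
For $v\in\D_q^\perp\subset T_q^*M$, define the skew-symmetric endomorphism $A_q(v)$ of $\D_q$ by $\g(A_q(v)X,Y)=\ip{v}{[X,Y]}$. The structure is \emph{fat} if $A_q(v)$ is invertible whenever $v\ne0$. In corank one we fix a local generator $\eta$ of $\D^\perp$ and write $A_q=A_q(\eta)$. Such a structure is equiregular if and only if $A_q\neq0$ for all $q$. It is contact if $A_q$ is always invertible, and quasi-contact if $\ker A_q$ is always a line.

\begin{theorem}\label{t:fat}
Let $M$ be a complete fat sub-Riemannian manifold, $\omega$ a volume and $c\in(0,1]$. Then $\mm_q^t$ is finite for all $q\in M$ and $t>0$. The generators of the full walk converge locally uniformly to an operator $L_{\omega,c}$ of the form \eqref{e:L}. Here $a$ is $C^1$ with positive definite symmetric part, and $b$ is continuous. The walk converges to the diffusion generated by $L_{\omega,c}$.
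\end{theorem}

\begin{theorem}\label{t:min}
Let $M$ be a complete equiregular sub-Riemannian manifold of corank one, $\omega$ a volume and $c\in(0,1]$. Then $\mm_q^{c\eps}(\cyl_q^\eps)$ is finite for all $q\in M$ and $\eps>0$. The generators of the minimizing walk converge pointwise and locally boundedly to an operator $L_{\omega,c}$ of the form \eqref{e:L}. Here $a$ is locally Lipschitz, symmetric and positive definite, and $b$ is Borel and locally bounded. The walk converges to the diffusion generated by $L_{\omega,c}$.
\end{theorem}

The drifts are given by \eqref{e:drift} and \eqref{e:driftmin} below. Nothing is assumed on the multiplicities of the singular values of $A_q$, which may vary with $q$.

\subsection{The limit operator in corank one}
Let $e_1,\dots,e_k$ be an orthonormal basis of $\D_q$ with $-A_q^2e_i=\alpha_i^2e_i$ and $\alpha_i\geq0$. For $(p,v)\in\mS^{k-1}\times\R$ set
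\begin{equation}\label{e:jac}
j(p,v)=\frac1{v^2}\prod_{l=1}^k\sinc\Bigl(\frac{\alpha_lv}2\Bigr)\,\sum_{i=1}^k\Bigl(1-\frac{\alpha_iv}2\cot\frac{\alpha_iv}2\Bigr)p_i^2,
\end{equation}
where $\sinc y=\sin y/y$ and removable singularities are filled in. This is the Jacobian of the time one exponential map of the tangent group \cite{ABB-H,Rizzi}. Let $\E_q$ be the expectation for the probability proportional to $|j(p,cv)|\,dp\,dv$. For the minimizing walk, we first restrict this measure to $|v|\le2\pi/\max\alpha_i$. Define $\Sigma e_i=\sigma_ie_i$ and $\mathsf Ke_i=\kappa_ie_i$, where
\begin{align*}
\sigma_i&=k\,\E_q\Bigl[p_i^2\sinc^2\frac{\alpha_iv}2\Bigr],\\
\kappa_i&=2kc\,\E_q\Bigl[p_i^2\sinc\frac{\alpha_iv}2\,\sinc\frac{c\alpha_iv}2\,\cos\frac{(1-c)\alpha_iv}2\Bigr].
\end{align*}
These endomorphisms of $\D$ do not depend on $\eta$ or on the basis. We have $\mathsf K=\Sigma$ for $c=1/2$, and $\mathsf K=2\Sigma$ for $c=1$. Finally, let $\mathcal N(q)$ be the normalizing constant of the walk with $\eps=c=1$ on the tangent group at $q$, equipped with its Popp volume.

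\begin{theorem}\label{t:operator}
Consider the full walk on a contact manifold, or the minimizing walk on an equiregular manifold of corank one. Let $\omega=e^h\Popp$.
\begin{itemize}
\item[(i)] The matrix $a$ represents $\Sigma$, and $L_{\omega,c}=L_{\Popp,c}+\mathsf K\grad(h)$.
\item[(ii)] For $c=1$ we have $L_{\omega,1}\phi=\dive_{e^{2h}\mathcal N\Popp}(\Sigma\grad\phi)$ almost everywhere, and everywhere for the full walk.
\item[(iii)] Suppose that $\alpha_1=\dots=\alpha_k$ at each point. Then $\sigma_i=\sigma(c)$ and $\kappa_i=\kappa(c)$ are constants, and
\[
L_{\omega,c}=\sigma(c)\Delta_\Popp+\kappa(c)\grad(h).
\]
In particular $L_{\omega,1/2}=\sigma(1/2)\Delta_\omega$.
\end{itemize}
\end{theorem}

Part (iii) covers all contact three-manifolds, and all contact metric manifolds, whether or not their CR structure is integrable.

\begin{rmk}
On contact Carnot groups our constants differ from those in \cite{ABNR} in two respects. There, the absolute value is applied to each term of the sum in \eqref{e:jac}. This is harmless for Heisenberg groups and for the minimizing walk, but otherwise the terms can have different signs. Also, the coefficient of $\grad(h)$ is given there as $2c\sigma_i$, which amounts to replacing $\xi(c)$ by $c\,\xi(1)$. The outcome is correct for $c=1/2$ and $c=1$, but not in general. For instance, for the minimizing walk on a Heisenberg group,
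\[
\lim_{c\to0}\frac{\kappa(c)}{2c\,\sigma(c)}=\frac{\int_0^{2\pi}\sinc v\,dv}{\int_0^{2\pi}\sinc^2(v/2)\,dv}=\frac12 .
\]
\end{rmk}

\subsection{A quasi-contact counterexample}
The analogue of Theorem~\ref{t:min} for the full walk fails, even if $A_q$ has only a one-dimensional kernel.

\begin{theorem}\label{t:counter}
There is a smooth compact quasi-contact sub-Riemannian manifold of dimension six with the following property. For every volume and every $t>0$, we have $\mm_q^t(\cyl_q)=\infty$ for all $q$ in a non-empty open set. Hence the transition kernel of the full walk fails to exist for every $\eps$ and every $c$.
\end{theorem}

\section{Proof of the results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:criterion}}
H\"older norms are taken with respect to $d$, which locally dominates a multiple of the coordinate distance. Put $b^\eps=\beta(\eps,\cdot)/\eps$. By (a), $|b^\eps|\le C$ and $b^\eps$ is $C/\eps$-Lipschitz. Applying the fundamental theorem of calculus twice along a step gives
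\begin{equation}\label{e:taylor}
L^\eps\phi=\sum a_{ij}(\eps,\cdot)X_iX_j\phi+\sum b_i^\eps X_i\phi+O\Bigl(\eps^{1/2}\max_{i,j}\|X_iX_j\phi\|_{C^{1/2}}\Bigr).
\end{equation}
This proves the assertions on $L^\eps\phi$.

\smallskip\emph{Step 1: uniqueness and tightness.}
Let $\chi\in C_c^\infty(M;[0,1])$. In a chart, $\chi^2L$ is the generator of an It\^o equation
\[
dY=\varsigma(Y)\,dW+\bigl(f_0(Y)+\varsigma(Y)f_1(Y)\bigr)dt .
\]
Here $\varsigma=\chi\,(X_1,\dots,X_k)(a+a^*)^{1/2}$ and $f_0$ are Lipschitz, and $f_1=\chi(a+a^*)^{-1/2}b$ is bounded. Girsanov's theorem removes $f_1$. By localization \cite[\S6.4, \S6.6]{SV}, the martingale problem for $\chi^2L$ is well posed. Letting $\{\chi=1\}$ exhaust $M$, we get existence and uniqueness for $L$ up to explosion.

Consider the lazy walk which, at $q$, takes a step with probability $\chi(q)^2$ and otherwise rests. It stays in a compact set, and has generator $\chi^2L^\eps$. For smooth $\phi$, the sequence
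\begin{equation}\label{e:mart}
\phi(Y_{j\delta})-\delta\sum_{l<j}(\chi^2L^\eps\phi)(Y_{l\delta})
\end{equation}
is a martingale with increments $O(\eps)$, and $\chi^2L^\eps\phi$ is uniformly bounded. Burkholder's inequality gives $\E|\phi(Y_t)-\phi(Y_s)|^4\le C|t-s|^2$ on bounded time intervals. Hence the lazy walks are tight.

It suffices to prove that their limit points solve the martingale problem for $\chi^2L$. Indeed, the lazy and original walks agree until they leave $\{\chi=1\}$. If $P_q$ does not explode, the limiting probability of doing so before a given time is then arbitrarily small when $\chi=1$ on a large ball.

By a partition of unity we may test with functions $\phi$ supported near a given point $q_0\in U$. Under the first alternative in (c), $b$ is continuous and we pass to the limit in \eqref{e:mart} directly. From now on $a(q)$ is symmetric.

\smallskip\emph{Step 2: an occupation estimate.}
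We adapt the method of frozen coefficients of \cite[Chapter 7]{SV} to discrete time. Take $U$ to be a relatively compact coordinate ball, and fix $T>0$ and $p>2n$. Let $\nu_\eps(g)=\delta\,\E\sum_{j\delta<T}g(q^\eps_{j\delta})$, where $q^\eps$ is the original walk. We claim that there is a cutoff $\zeta\geq0$, equal to $1$ near $q_0$, such that for small $\eps$
\begin{equation}\label{e:krylov}
|\nu_\eps(\zeta g)|\le C\|g\|_\eps,\qquad \|g\|_\eps:=\|g\|_{L^p}+\eps^{1/2}\|g\|_{C^{1/2}},\qquad g\in C_c^\infty(U).
\end{equation}

Let $\Delta_0=-\sum a_{ij}(q_0)X_i^*X_j$ on $L^2(U)$, with Dirichlet conditions, and $f=(1-\Delta_0)^{-1}g$. The resolvent is a contraction of $L^p$ and $L^\infty$, and $f$ is smooth by hypoellipticity. Fix a neighborhood $U'\Subset U$ of $q_0$. The interior $L^p$ estimate \cite{RS} bounds the $L^p$ norms of $X_if$ and $X_iX_jf$ on compact subsets of $U$ by $C(\|\Delta_0f\|_{L^p}+\|f\|_{L^p})$. In step two, one horizontal derivative in $L^p$ controls half of an ordinary one \cite{RS}, and hence controls the supremum, as $p>2n$. Thus, on $U'$,
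\begin{equation}\label{e:Lp}
\|f\|_{L^\infty}+\|X_if\|_{L^\infty}+\|X_iX_jf\|_{L^p}\le C\|g\|_{L^p}.
\end{equation}
The interior Schauder estimate \cite{BB} gives, on $U'$,
\begin{equation}\label{e:schauder}
\|f\|_{C^{1/2}}+\|X_if\|_{C^{1/2}}+\|X_iX_jf\|_{C^{1/2}}\le C\bigl(\|g\|_{C^{1/2}}+\|f\|_{L^\infty(U)}\bigr)\le C\|g\|_{C^{1/2}}.
\end{equation}

Let $B_r$ be the coordinate ball of radius $r$ about $q_0$, with $B_{3r}\subset U'$. Take $\zeta$ supported in $B_r$, and a cutoff $\tilde\zeta\in C_c^\infty(B_{2r})$ equal to $1$ on $B_r$, with $|\nabla\tilde\zeta|\le C/r$. Let $\tilde a$ be a mollification of $a(0,\cdot)$ at scale $\eps\le r$, and set
\[
\tilde g=\tilde\zeta\sum(\tilde a_{ij}-a_{ij}(q_0))X_iX_jf\in C_c^\infty(U).
\]
The coefficients here are $O(r)$ and have bounded Lipschitz constant, so their $C^{1/2}$ norm is $O(r^{1/2})$. By \eqref{e:Lp} and \eqref{e:schauder}, we can fix $r$ so that $\|\tilde g\|_\eps\le\frac12\|g\|_\eps$. The same estimates, together with \eqref{e:taylor} and $|a(\eps,\cdot)-\tilde a|\le C\eps$, give
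\[
L^\eps(\zeta f)=\zeta(\tilde g-g)+O(\|g\|_\eps)\qquad\text{uniformly on }M.
\]
By telescoping, $|\nu_\eps(L^\eps(\zeta f))|\le2\|\zeta f\|_{L^\infty}\le C\|g\|_\eps$. For fixed $\eps$, the best constant $\Lambda_\eps$ in \eqref{e:krylov} is finite. We have shown that $\Lambda_\eps\le\frac12\Lambda_\eps+C$, which proves the claim.

\smallskip\emph{Step 3: identification of the limit.}
Let $\phi$ be supported in a compact set $K\subset\{\zeta=1\}$. Let $\tilde b$ be a smooth approximation of $b$, and $f_\eps=|b^\eps-\tilde b|$. For small $\eps$ this function is $C/\eps$-Lipschitz, with $C$ independent of $\tilde b$. Fix $0<\rho<1<R$ and let $S=K\cap\{f_\eps>2\rho\}$.

Around each point of $S$ there is a coordinate ball of radius $\rho\eps/C$ on which $f_\eps>\rho$. By considering a maximal $\eps$-separated subset of $S$, we see that the coordinate $R\eps$-neighborhood of $S$ has measure at most $C_{\rho,R}\|f_\eps\|_{L^1(U)}$. Apply \eqref{e:krylov} to a cutoff $g$ supported in this neighborhood, equal to $1$ on $S$, with $|\nabla g|\le C/(R\eps)$. By (b) and dominated convergence,
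\[
\limsup_{\eps\to0}\nu_\eps(S)\le C_{\rho,R}\|b-\tilde b\|_{L^1(U)}^{1/p}+CR^{-1/2}.
\]
Let $\tilde b\to b$ boundedly and almost everywhere, then $R\to\infty$ and $\rho\to0$. We obtain
\begin{equation}\label{e:replace}
\lim_{\tilde b\to b}\,\limsup_{\eps\to0}\nu_\eps(\mathbf 1_K|b^\eps-\tilde b|)=0 .
\end{equation}

The lazy walk is the original one slowed down, so its occupation measure, weighted by $\chi^2$, is at most $\nu_\eps$. Hence \eqref{e:replace} allows us to replace $b^\eps$ by $\tilde b$ in \eqref{e:mart}, with a small error in $L^1$, and then to pass to a limit law. By \eqref{e:krylov}, the weighted occupation measure $\nu$ of that law satisfies $\nu(\zeta g)\le C\|g\|_{L^p}$ for smooth $g\geq0$. So $\zeta\nu$ is absolutely continuous, and we may let $\tilde b\to b$. The limit law solves the martingale problem for $\chi^2L$. \qed

\subsection{Rescaling}\label{s:rescale}
Complete a local orthonormal frame with fields $Z_1,\dots,Z_m$. Write $[X_i,X_j]=\sum_l\ip{A^le_i}{e_j}Z_l$ modulo $\D$, where $e_i$ is the standard basis of $\R^k$, and $A(v)=\sum v_lA^l$. Set
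\[
\Phi_{\eps,q}(x,z)=e^{\eps\sum x_iX_i+\eps^2\sum z_lZ_l}(q),\qquad (x,z)\in\R^k\times\R^m,\qquad Q=k+2m .
\]
The pull-backs of $\eps X_i$, $\eps^2Z_l$ and $\eps^{-Q}\omega$ by $\Phi_{\eps,q}$ extend smoothly in $(\eps,q)$ across $\eps=0$. This is the nilpotent approximation \cite{Bel,ABB}. At $\eps=0$ they become
\begin{equation}\label{e:carnot}
\partial_{x_i}+\tfrac12\sum_l\ip{A^l_qx}{e_i}\partial_{z_l},\qquad \partial_{z_l},\qquad\text{a constant density}.
\end{equation}

More generally, a \emph{deformation} is a frame $X^\theta_i,Z^\theta_l$ and a volume $\omega^\theta$, smooth on a neighborhood of $\{\theta_0\}\times\R^n$, where $\theta$ is a finite-dimensional parameter. We require that they have the form \eqref{e:carnot} at $\theta_0$, and that the frame is the coordinate frame at the origin. The $X_i^\theta$ are declared orthonormal. Let $u$ be the control of the geodesic from the origin with covector $(p,v)$, and $\xi(t)=\int_0^tu$. Let $J(\theta;p,v)$ be the Jacobian of the time $c$ exponential map with respect to $\omega^\theta$. We consider
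\[
\I_F(\theta)=\int_{\Omega_\theta}F\,|J|\,dp\,dv,\qquad F=1,\quad F=\xi_i(1),\quad\text{or}\quad F=\int_0^1\xi_iu_j\,dt .
\]
For the full walk, $\Omega_\theta=\mS^{k-1}\times\R^m$. For the minimizing walk it is specified in Section~\ref{s:min}.

Our main deformation has $\theta=(\eps,q)$. The covector $(p,v)$ and the time $t$ then correspond to the covector $(p,v/\eps)\in\cyl_q$ and the time $\eps t$. By \eqref{e:sampling}, $\mm^{c\eps}_q$ corresponds to $c^{-1}\eps^{Q-1}|J|\,dp\,dv$. So the moments \eqref{e:moments} are the quotients $2k\,\I_F/\I_1$.

At $\eps=0$ we have $u(t)=e^{tA(v)}p$, $\dot x=u$ and $\dot z_l=\frac12\ip{A^lx}{u}$. Hence $J$ is real analytic in $(p,v)$ and even in $p$. Expanding to first order in $v$ gives $z_l(t)=\frac{t^3}{12}\ip{A^lp}{A(v)p}+O(|v|^2)$. Thus, at $v=0$, $J$ is a positive multiple of the Gram determinant of $A^1p,\dots,A^mp$. This is not identically zero, in the fat case as well as in corank one. Therefore
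\begin{equation}\label{e:ae}
J(0,q;p,v)\neq0\quad\text{for almost every }(p,v)\in\mS^{k-1}\times\R^m.
\end{equation}
For both walks, $\Omega_{(0,q)}$ is the product of $\mS^{k-1}$ with a neighborhood of $v=0$. Provided that the integrals converge, it follows that $\I_1(0,q)>0$ and $\beta(0,q)=0$. It also follows that the symmetric part $k\,\E[\xi(1)\xi(1)^*]$ of $a(0,q)$ is positive definite.

To verify (a) and (b) of Theorem~\ref{t:criterion}, it remains to show that the $\I_F$ are finite, Lipschitz, and differentiable from the right at $\eps=0$.

\subsection{Proof of Theorem \ref{t:fat}}
Geodesics with large vertical momentum spiral close to their starting point; see \cite{CHT} for a detailed description in dimension three. We need estimates of this kind that can be differentiated.

\begin{lemma}\label{l:decay}
Let a frame $X_i^\theta,Z_l^\theta$ and a volume $\omega^\theta$ near $0\in\R^n$ depend smoothly on $\theta$ in a compact ball. Suppose that the $X_i^\theta$ are an orthonormal frame of a fat structure. Fix $T>0$. Let $u$ be the control of the geodesic from $0$ with initial momenta $(p,v)$, and $J_T$ the Jacobian of the time $T$ exponential map. Then, uniformly for $|p|=1$ and $|v|$ large,
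\[
\sup_{[0,T]}|\partial_\theta u|\le C|v|,\qquad |J_T|\le C|v|^{-n},\qquad|\partial_\theta J_T|\le C|v|^{1-n}.
\]
\end{lemma}

\begin{proof}
Let $y$ be the position, and $u,w$ the momenta along the $X_i^\theta$ and the $Z_l^\theta$. Omitting $\theta$, Hamilton's equations read
\[
\dot y=X(y)u,\qquad\dot u=A(y,w)u+\Gamma(y)(u,u),\qquad\dot w=S(y,w)u+\Gamma'(y)(u,u).
\]
The matrices $A$ and $S$ are linear in $w$, and $|u|$ is conserved. Fix $v$, and put $\rho=1/|v|$, $\hat v=\rho v$ and $Y=(y/\rho,\,u,\,w-v)$. Then
\[
\dot Y=\rho^{-1}\mathcal MY+G(Y),\qquad \mathcal MY=\bigl(X(0)u,\ A(0,\hat v)u,\ S(0,\hat v)u\bigr).
\]
By Taylor's formula, $G$ is smooth in $(Y,\theta,\hat v,\rho)$ up to $\rho=0$. Moreover $|G|\le C(1+|Y|)$ as long as $|u|\le2$ and $y$ stays in a fixed neighborhood of $0$.

By fatness, $A=A(0,\hat v)$ is skew-symmetric with uniformly bounded inverse. So $e^{sA}$ and $\int_0^se^{s'A}ds'=A^{-1}(e^{sA}-1)$ are bounded, and $e^{s\mathcal M}$ is bounded uniformly in $s\in\R$, $\hat v$ and $\theta$. Duhamel's formula and Gronwall's lemma give $|Y|\le C$ on $[0,T]$. In particular $y=O(\rho)$ never leaves the fixed neighborhood if $\rho$ is small.

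For the same reason, the linearized equation $\dot W=(\rho^{-1}\mathcal M+DG)W$ has a uniformly bounded propagator on $[0,T]$. Keeping $\rho$ and $\hat v$ frozen, we get $\partial Y/\partial Y(0)=O(1)$. The derivatives $\partial_\theta Y$ and $\partial_\theta(\partial Y/\partial Y(0))$ solve, in turn, this linear equation with zero initial data and a source $O(\rho^{-1})$. So they are $O(\rho^{-1})$.

Consequently the $n\times n$ matrix $\partial y(T)/\partial(u(0),w(0))$ is $O(\rho)$, its $\theta$-derivative is $O(1)$, and $\partial_\theta y=O(1)$. The estimates follow by taking the determinant and multiplying by the density of $\omega^\theta$ at $y(T)$.
\end{proof}

Applying the lemma without parameter, in a chart centered at $q$, shows that $\mm^t_q$ is finite, because $n>m$.

Now consider a deformation of a fat group. It is fat near the origin for $\theta$ near $\theta_0$. The lemma, with $T=c$ and $T=1$, gives
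\[
|J|+|\partial_\theta J|+|J\,\partial_\theta F|\le C(1+|v|)^{1-n}.
\]
This is integrable on $\R^m$, since $k\geq2$. Hence $\I_F$ is Lipschitz near $\theta_0$.

Take $\theta=(\eps,q)$, and let $\eps_j\downarrow0$ and $q_j\to q$. By \eqref{e:ae}, for almost every $(p,v)$ the function $F|J|$ is smooth in $\theta$ near $(0,q)$. By dominated convergence,
\[
\frac{\I_F(\eps_j,q_j)-\I_F(0,q_j)}{\eps_j}\longrightarrow\int\sgn(J)\,\partial_\eps(FJ)\big|_{(0,q)}\,dp\,dv .
\]
As the sequences are arbitrary, the convergence is locally uniform and the limit is continuous. The same argument shows that $\I_F(0,\cdot)$ is $C^1$. Theorem~\ref{t:criterion} applies under the first alternative in (c), with
\begin{equation}\label{e:drift}
b(q)=\frac{2k}{\I_1(0,q)}\int_{\mS^{k-1}\times\R^m}\sgn(J)\,\partial_\eps\bigl(J\xi(1)\bigr)\big|_{(0,q)}\,dp\,dv .
\end{equation}
This completes the proof. \qed

\subsection{Proof of Theorem \ref{t:min}}\label{s:min}
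The main point is the dependence of the cut locus on the parameter. For $\theta=\theta_0$ the next lemma gives the known cut time of corank one groups \cite{ABB-H}. For the regularity of the Riemannian cut time see \cite{IT,CR}, and for expansions of the contact conjugate time see \cite{Sac}.

\begin{lemma}\label{l:cut}
Consider a deformation with $m=1$ and $A\ne0$, and put $v_*=2\pi/\|A\|$, where $\|A\|$ is the operator norm at $\theta_0$. For $\theta$ near $\theta_0$ and $|p|=1$, there are functions $\tau_\pm(\theta,p)$ such that:
\begin{itemize}
\item[(i)] each is the infimum of a family of functions bounded in $C^2$, and $\tau_\pm(\theta_0,p)=v_*$;
\item[(ii)] if $|v|\le2v_*$ and the geodesic with covector $(p,v)$ is not abnormal on $[0,1]$, then it minimizes on $[0,1]$ if and only if $-\tau_-(\theta,p)\le v\le\tau_+(\theta,p)$.
\end{itemize}
\end{lemma}

\begin{proof}
We treat $v\geq0$. For $v\le0$, change the sign of $z$. A horizontal curve from the origin is determined by $\dot x\in L^2([0,1],\R^k)$. Let $\mathcal E_\theta(\dot x)$ be its energy and $\mathcal Z_\theta(\dot x)=z(1)$. On any given ball of $L^2$, and for $\theta$ close enough to $\theta_0$, these are smooth functions of $(\theta,\dot x)$ with bounded derivatives of each order. At $\theta_0$ they equal
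\[
\tfrac12\|\dot x\|^2\qquad\text{and}\qquad \mathcal Z_0(\dot x):=\tfrac12\int_0^1\ip{Ax}{\dot x}\,dt .
\]
Let $\mathcal H\subset L^2$ be the subspace of functions of mean zero. By Wirtinger's inequality, the maximum of $\mathcal Z_0$ on the unit sphere of $\mathcal H$ is $\|A\|/(4\pi)=1/(2v_*)$. It is attained by a circle in a top eigenplane of $A$.

Let $\dot x$ now denote the geodesic with covector $(p,v)$, where $0\le v\le5v_*$, and let $\mu$ be the $dz$-component of its final covector. Both depend smoothly on $(\theta,p,v)$, and $\mu=v$ at $\theta_0$. The Lagrange multiplier rule says that $d(\mathcal E_\theta-\mu\mathcal Z_\theta)(\dot x)$ vanishes on $\mathcal H$. For a unit vector $e\in\mathcal H$ and $|r|\le R$, Taylor's formula gives
\begin{align*}
\mathcal Z_\theta(\dot x+re)-\mathcal Z_\theta(\dot x)&=r\,C_e(r),\\
(\mathcal E_\theta-\mu\mathcal Z_\theta)(\dot x+re)-(\mathcal E_\theta-\mu\mathcal Z_\theta)(\dot x)&=r^2\,G_e(r).
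\end{align*}
The functions $C_e$ and $G_e$ are smooth in $(r,\theta,p,v)$, with derivatives bounded uniformly in $e$. At $\theta_0$,
\begin{equation}\label{e:CG}
C_e(r)=d\mathcal Z_0(\dot x)e+r\mathcal Z_0(e),\qquad G_e(r)=\tfrac12-v\mathcal Z_0(e).
\end{equation}
Let $\Theta$ be the set of unit $e\in\mathcal H$ with $\mathcal Z_0(e)>1/(8v_*)$. We fix $R\geq4$ so large that, at $\theta_0$, the zero of $C_e$ lies in $[-R+1,R-1]$ for all $e\in\Theta$. Then we take $\theta$ close to $\theta_0$.

A curve of energy at most $1/2$ has $\|\dot x\|\le2$. So the geodesic fails to minimize exactly when
\begin{equation}\label{e:competitor}
C_e(r)=0\quad\text{and}\quad G_e(r)<0\qquad\text{for some unit }e\in\mathcal H\text{ and some }0<|r|\le R .
\end{equation}
If $v\le2v_*$ and $e\notin\Theta$, then $G_e>0$ by \eqref{e:CG}, so such $e$ play no role. If $e\in\Theta$, then $\partial_rC_e$ has a uniform positive lower bound. So $C_e$ has a unique zero $r_e(\theta,p,v)$, which is smooth with uniform bounds. The function $G_e(r_e)$ is uniformly $C^1$-close in $v$ to $\frac12-v\mathcal Z_0(e)$. Hence it is strictly decreasing in $v$ and has a unique zero $v_e(\theta,p)\in(0,5v_*)$, again smooth with uniform bounds. We set
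\[
\tau_+=\inf_{e\in\Theta}v_e .
\]
Since $v_e(\theta_0,p)=1/(2\mathcal Z_0(e))$, property (i) holds.

If $v\le\tau_+$, then \eqref{e:competitor} is impossible. If $v>\tau_+$, the set of $e\in\Theta$ with $G_e(r_e)<0$ is a non-empty open subset of the unit sphere of $\mathcal H$. Suppose that $r_e=0$ on all of it. Then $d\mathcal Z_\theta(\dot x)e=C_e(0)=0$ on this set, so $d\mathcal Z_\theta(\dot x)$ vanishes on $\mathcal H$, and the geodesic is abnormal. Otherwise \eqref{e:competitor} holds. This proves (ii).
\end{proof}

For any such deformation, we set $\Omega_\theta=\{(p,v):-\tau_-\le v\le\tau_+\}$. Take $\theta=(\eps,q)$ near $(0,q_0)$, so that $\tau_\pm<2v_*$. We claim that for $\eps>0$ the set $\Omega_\theta$ corresponds to $\cyl_q^\eps$, up to a null set.

A smooth abnormal curve is tangent to $\ker A$. So if $p$ is outside the null set $\mS^{k-1}\cap\ker A_q$, no initial segment of the geodesic is abnormal. For such $p$ and $|v|\le2v_*$, the claim is part (ii) of the lemma. If $|v|>2v_*$, put $s=2v_*/|v|$. The geodesic with data $(s\eps,q;p,sv)$ is an initial segment of ours, and it does not minimize, again by (ii). This proves the claim.

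In particular, $\cyl_q^\eps$ is bounded up to a null set for small $\eps$. The same then holds for all $\eps$, since these sets decrease. This gives the finiteness assertion. The lemma, applied with base point $(0,q)$, also shows that $\Omega_{(0,q)}=\{|v|\le v_*(q)\}$, where $v_*(q)=2\pi/\|A_q\|$.

By (i), the functions $\tau_\pm$ are Lipschitz, and $\tau_\pm-C\eps^2$ is concave in $\eps$ on a two-sided neighborhood of $0$. So the right derivative $\partial^+_\eps\tau_\pm(0,q,p)$ exists for every $q$ and $p$. It follows that $\I_F$ is Lipschitz. By dominated convergence, it is differentiable from the right at $\eps=0$, and
\begin{equation}\label{e:driftmin}
b(q)=\frac{2k}{\I_1}\biggl(\int_{\Omega_{(0,q)}}\sgn(J)\,\partial_\eps\bigl(J\xi(1)\bigr)\,dp\,dv+\sum_\pm\int_{\mS^{k-1}}\bigl(|J|\,\xi(1)\bigr)\big|_{v=\pm v_*(q)}\,\partial_\eps^+\tau_\pm\,dp\biggr),
\end{equation}
with all terms evaluated at $\theta=(0,q)$. Finally, $a(0,q)$ is symmetric by the computation \eqref{e:cov} below, which only involves the tangent group. Theorem~\ref{t:criterion} applies under the second alternative in (c). \qed

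\subsection{Proof of Theorem \ref{t:operator}}
(i) At $\eps=0$, the Jacobian $J$ is a constant multiple of $j(p,cv)$. So the limit law of $(p,v)$ is the one defining $\E_q$. By \eqref{e:jac}, the conditional expectation of $pp^*$ given $v$ is diagonal, is even in $v$, and commutes with $A$. Since $u(t)=e^{tvA}p$, we get
\begin{equation}\label{e:cov}
\E_q[u_i(s)u_j(t)]=\delta_{ij}\,\E_q\bigl[p_i^2\cos(\alpha_iv(t-s))\bigr].
\end{equation}
Integration over $0<s<t<1$ gives $a_{ij}=\sigma_i\delta_{ij}$.

Replacing $\Popp$ by $e^h\Popp$ multiplies $J$ by $e^{h(q)}\bigl(1+\eps\ip{\grad h}{\xi(c)}+O(\eps^2)\bigr)$, uniformly in $(p,v)$. As $\beta=O(\eps)$, the change of normalization contributes only $O(\eps^2)$ to $\beta$. So the drift increases by $2k\,\E_q[\ip{\grad h}{\xi(c)}\,\xi(1)]$. This equals $\mathsf K\grad(h)$, by integration of \eqref{e:cov} over $[0,c]\times[0,1]$.

\smallskip
(ii) As in \cite{BJT} for balls, we use reversibility. Define $\Xi:T^*M\to M\times M$ by $\Xi(\lambda)=(\gamma_\lambda(0),\gamma_\lambda(\eps))$. By \eqref{e:sampling}, the measure $\omega(dq)\,\mm_q^\eps(d\lambda)$ on $\{2H=1\}$ equals $\eps^{-1}|\Xi^*(\omega\otimes\omega)|/|dH|$. The involution $\lambda\mapsto-e^{\eps\vec H}(\lambda)$ exchanges the components of $\Xi$, and preserves $H$ and minimality.

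So, for $c=1$, either walk is reversible with respect to $N_\eps\omega$, where $N_\eps(q)$ is its normalizing constant. For $\phi,\psi\in C_c^\infty(M)$ this gives
\[
\int\psi\,L^\eps\phi\,N_\eps\,\omega=-\frac1{2\delta}\int\E\bigl[(\phi(\gamma(1))-\phi(q))(\psi(\gamma(1))-\psi(q))\bigr]N_\eps\,\omega .
\]
By Section~\ref{s:rescale}, $\eps^{1-Q}N_\eps=\I_1(\eps,\cdot)$ tends to $e^h\mathcal N$ locally uniformly. In the limit,
\[
\int\psi\,L_{\omega,1}\phi\;e^{2h}\mathcal N\Popp=-\int\g(\Sigma\grad\phi,\grad\psi)\,e^{2h}\mathcal N\Popp .
\]
Both $\Sigma$ and $\mathcal N$ are locally Lipschitz, so the formula holds almost everywhere. For the full walk they are $C^1$, and both sides of the formula are continuous.

\smallskip
(iii) By (i) we may take $\omega=\Popp$. Normalize $\eta$ so that $A^2=-1$, and let $Z_1$ be its Reeb field. Fix $q$. A rotation of the frame with a suitable $1$-jet, given by Koszul's formula, makes all the $[X_i,X_j](q)$ multiples of $Z_1$. Let $\vartheta^1,\dots,\vartheta^k,\eta$ be the dual coframe. The Popp volume is a constant multiple of its wedge product. Since also $\eta([Z_1,X_i])=0$, we have $\dive_\Popp X_i(q)=0$. So $\Delta_\Popp=\sum X_i^2$ at $q$, and we must show that $b(q)=0$.

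Put $A_{ij}=\eta([X_i,X_j])$ and $B(x,y,y')=\sum x_ly_iy'_j\,X_lA_{ij}(q)$. The identity $d(d\eta)=0$ says that the cyclic sum of $B$ vanishes. Differentiating $A^2=-1$ gives $B(x,Ay,Ay')=-B(x,y,y')$. Complexify, and let $y,y',y''$ lie in the $i$-eigenspace of $A$. The second identity gives $B(\cdot,y,\overline{y'})=0$, and then the first gives $B(\overline{y''},y,y')=0$. So $B$ has type $(3,0)+(0,3)$. It is therefore invariant under the rotation $\mathsf R=e^{2\pi A/3}$, which has no non-zero fixed vector.

Let $\vartheta^l_\eps$ and $\eta_\eps$ be the pull-backs of $\eps^{-1}\vartheta^l$ and $\eps^{-2}\eta$ by $\Phi_{\eps,q}$. Their contractions with the radial field of $\R^{k+1}$ are $x_l$ and $z$. By the choice of the frame,
\[
d\vartheta^l_\eps=O(\eps^2),\qquad d\eta_\eps=-\tfrac12\sum\bigl(A_{ij}(q)+\eps B(x,e_i,e_j)+O(\eps^2)\bigr)\vartheta^i_\eps\wedge\vartheta^j_\eps .
\]
The homotopy formula of the Poincar\'e lemma yields
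\[
\vartheta_\eps^l=dx_l+\eps^2\varrho^l_\eps,\qquad\eta_\eps=dz-\tfrac12\ip{Ax}{dx}-\tfrac\eps3B(x,x,dx)+\eps^2\varrho^0_\eps,
\]
where the one-forms $\varrho_\eps^l$ depend smoothly on $\eps$ and vanish at the origin.

Replace the factor $\eps^2$ by an independent parameter $\eps'$, and take the wedge product of the coframe as volume. This defines a deformation with $\theta=(\eps,\eps')$. By the two preceding subsections, its first moment $\beta(\eps,\eps')$, defined by the quotients $2k\,\I_F/\I_1$, is Lipschitz. For $\eps'=0$, the map $(x,z)\mapsto(\mathsf Rx,z)$ is a volume-preserving isometry. It preserves $\Omega_\theta$, by Lemma~\ref{l:cut}(ii) in the minimizing case. Thus $\beta(\eps,0)$ is fixed by $\mathsf R$, and so it vanishes. The true first moment is $\beta(\eps,\eps^2)=O(\eps^2)$, whence $b(q)=0$. \qed

\subsection{Proof of Theorem \ref{t:counter}}
We make a geodesic cross five thin layers. Each layer rotates its velocity by an angle proportional to the vertical momentum. The winding numbers of these rotations can be prescribed independently, and this produces a wave front with very many sheets.

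\smallskip\emph{The structure.}
Use coordinates $(s,x,z)\in\R\times\mathbb C^2\times\R$, and the real inner product on $\mathbb C^2$. Let
\[
\D=\ker\bigl(dz-\tfrac12\ip{ix}{dx}\bigr),\qquad\g=ds^2+\ip{F(s)^{-1}dx}{dx},
\]
where $F$ is a smooth, $1$-periodic, positive definite Hermitian matrix. This structure is quasi-contact. It is invariant under left translations of the Heisenberg group in $(x,z)$, so it descends to the product of a circle and a compact Heisenberg nilmanifold. Every volume on this quotient lifts to a density comparable to Lebesgue measure. We may therefore work on $\R^6$ with Lebesgue measure, at points $q=(s_0,0,0)$.

Divide each interval $(2^{-l-1},2^{-l})$, $l\geq1$, into seven consecutive open intervals $D_0,\dots,D_6$. On $D_j$, for $1\le j\le5$, set $F=1+f_j(s)S_j$, where
\[
S_1=S_3=S_5=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad S_2=S_4=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
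\]
Here $f_j\in C_c^\infty(D_j)$ is real, is not identically zero, and has integral zero. Set $F=1$ on the rest of $[0,1]$. If the amplitudes are small and decrease fast enough with $l$, then $F$ is smooth and positive definite.

Given $t>0$, fix $l$ with $2^{-l}<t$, and any $s_0\in D_0$. Choose $P_*\in(0,1)$ with $s_0+P_*t\in D_6$. We show that $\mm_q^t(\cyl_q)=\infty$.

\smallskip\emph{The geodesics.}
Let $v=p_z$, which is constant, and $u=p_x+\frac v2ix$. Then $H=\frac12p_s^2+\frac12\ip{Fu}{u}$, and
\[
\dot s=p_s,\qquad\dot x=Fu,\qquad\dot u=ivFu,\qquad\dot z=\tfrac12\ip{ix}{\dot x}.
\]
Let $(P,w_0,v)$ be the initial covector, and put $w(t')=e^{-ivt'}u(t')$. The quantity $r=\frac12|w|^2$ is conserved, and $H=\frac12P^2+r$. The vector $w$ is constant where $F=1$. In $D_j$ it solves $\dot w=ivf_jS_jw$. So $I_j=\frac12\ip{S_jw}{w}$ is constant there, and $\dot s^2=P^2-2f_jI_j$.

Suppose that $P$ is close to $P_*$ and $I=(I_1,\dots,I_5)$ is small. Then the geodesic crosses the five layers and is in $D_6$ at time $t$. The value $w_j$ of $w$ after the $j$-th layer is given by
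\begin{equation}\label{e:twist}
w_j=e^{i\varphi_jS_j}w_{j-1},\qquad I_j=\tfrac12\ip{S_jw_{j-1}}{w_{j-1}}=\tfrac12\ip{S_jw_j}{w_j},
\end{equation}
with $\varphi_j=v\Theta_j$ modulo $2\pi$, where
\[
\Theta_j(P,I_j)=\int\frac{f_j\,ds}{\sqrt{P^2-2f_jI_j}}=\frac{I_j}{P^3}\int f_j^2\,ds+O(I_j^2).
\]
Since $\int f_j=0$, the crossing time differs from that of free motion by $O(I_j^2)$. Put $\psi=vt$ modulo $2\pi$. Using $ivx=u-w_0$, we find the endpoint at time $t$:
\begin{equation}\label{e:endpoint}
\begin{gathered}
s=s(P,I)=s_0+Pt+O(|I|^2),\qquad ivx=e^{i\psi}w_5-w_0,\\
vz=rt+\sum_jI_j\Theta_j-\tfrac12\ip{w_0}{x}.
\end{gathered}
\end{equation}

\smallskip\emph{Freeing the phases.}
Write $v=V\nu$, with $V$ large. Regard
\[
\mathbf y=(P,w_0,\nu,\varphi_1,\dots,\varphi_5,\psi)\in\R^{12}
\]
as independent variables, and define $w_j,I_j,s,x,z$ by \eqref{e:twist} and \eqref{e:endpoint}. Set
\[
\Psi_V(\mathbf y)=\Bigl((s,Vx,Vz),\ \bigl((\nu\Theta_j-\varphi_j/V)_{j=1}^5,\ \nu t-\psi/V\bigr)\Bigr)\in\R^6\times\R^6 .
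\]
This map is smooth in $(\mathbf y,1/V)$ up to $1/V=0$. Suppose that its second component lies in $(2\pi/V)\mathbb Z^6$. Then, by induction on $j$, the phases are those of the geodesic with covector $(P,w_0,V\nu)$, and $(s,x,z)$ is its endpoint.

Let $w_*=\sqrt{r_*}\,(1,i)$ and $w'=\sqrt{r_*}\,(1,-i)$, with $P_*^2+2r_*=1$. The vectors $w_*,iw_*,w',iw'$ are orthogonal, and $S_jw_*$ equals $w'$ for odd $j$ and $iw'$ for even $j$. Let $\mathbf y_*$ be the point
\[
P=P_*,\qquad w_0=w_*,\qquad\nu=1,\qquad\varphi_j=0,\qquad\psi=\pi/2 .
\]
There $I=0$ and $H=1/2$. We claim that $d\Psi_\infty(\mathbf y_*)$ is invertible.

Consider a vector in its kernel, and denote the corresponding variations by $\delta$. The second component gives $\delta\nu=0$ and $\delta I=0$. The components $s$ and $Vz$ then give $\delta P=\delta r=0$. For $1\le j\le4$, the relations $\delta r=\delta I_j=\delta I_{j+1}=0$ say that $\delta w_j$ is orthogonal to $w_*$, $w'$ and $iw'$. So it is a real multiple of $iw_*$. But $\delta w_j-\delta w_{j-1}=\delta\varphi_j\,iS_jw_*$ is orthogonal to $iw_*$. Hence $\delta\varphi_2=\delta\varphi_3=\delta\varphi_4=0$, and $\delta w_1=\dots=\delta w_4=\chi\,iw_*$ for some $\chi\in\R$. Finally,
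\[
0=\delta(e^{i\psi}w_5-w_0)=-(\chi+\delta\psi)\,w_*-\delta\varphi_5\,w'-\chi\,iw_*+\delta\varphi_1\,iw' .
\]
So all the variations vanish, which proves the claim.

\smallskip\emph{Counting the sheets.}
By the inverse function theorem with parameter, for large $V$ the map $\Psi_V$ has a local inverse on a fixed neighborhood $U_1\times U_2$ of $\Psi_\infty(\mathbf y_*)$. This inverse is smooth in $1/V$, and we may assume that each phase varies by less than $2\pi$ on its image. For $y\in U_1$ and $\ell\in U_2$, let $\lambda_\ell(y)=(P,w_0,V\nu)$ be the covector read off from $\Psi_V^{-1}(y,\ell)$. If $\ell\in(2\pi/V)\mathbb Z^6$, then
\[
\exp_q(t;\lambda_\ell(y))=(y_s,\ y_x/V,\ y_z/V).
\]
So $\lambda_\ell$ is an embedding of $U_1$ in $T_q^*M$, and it pulls $|\exp_q(t;\cdot)^*\omega|$ back to $V^{-5}dy$. Distinct lattice points give disjoint images, since a covector determines its phases modulo $2\pi$, and therefore determines $\mathbf y$ and $\ell$.

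The function $H\circ\lambda_\ell=\frac12P^2+r$ is smooth in $(y,\ell,1/V)$. At the base point it equals $1/2$, and by \eqref{e:endpoint} its $y_z$-derivative is $1/t$. Shrink $U_2$ and take $V$ large. Then the measure $dy/|d(H\circ\lambda_\ell)|$ gives the level set $\{H\circ\lambda_\ell=1/2\}$ a mass bounded below by a positive constant, independent of $\ell$ and $V$.

By \eqref{e:sampling}, each lattice point of $U_2$ therefore contributes at least $C^{-1}V^{-5}$ to $\mm_q^t(\cyl_q)$. There are at least $C^{-1}V^6$ such points. Hence $\mm_q^t(\cyl_q)\geq C^{-2}V$ for all large $V$, and the mass is infinite. \qed

\end{document}
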